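# Singular limits of slow–fast systems with fast-time forcing: tracking of chain transitive sets, and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Longo, Obaya and Sanz proved that the fast motion of $\dot x=f(x,y)$, $\varepsilon\dot y=g(x,y,t/\varepsilon)$ stays near the inflated fibres of the global attractor of the layer equations. Assuming only boundedness in place of dissipativity, we prove that, along a subsequence and at all but countably many slow times, it converges to a single internally chain transitive set. Its transitions are monotone for Conley's chain order. For almost periodic forcing we prove the converse, and so determine exactly which singular limits occur under vanishing perturbations. In that case we also remove the inflation, in the $L^1$ sense and up to a vanishing phase shift, with no continuity assumption on the fibres.

## 1. Previous results and what is new

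Artstein and Vigodner [AV] and Artstein [A1] showed that limits $x(t)$ of the slow motion satisfy
$$\dot x\in\Big\{\int f(x,\cdot)\,d\mu:\ \mu\text{ invariant for the layer flow at }x\Big\}.\tag{1}$$

Longo, Obaya and Sanz [LOS, Theorem 4.2] described the fast motion when the layer equations are uniformly ultimately bounded. Let $A_{(h,x)}$ be the fibres of the global attractor over the hull of $g$. Let $A_{(h,x)}[\delta]$ be their union over the $\delta$-ball about $(h,x)$. If $x_{\varepsilon_k}\to x$, then for each $\delta>0$ there is $T$ such that, for large $k$,
$$\operatorname{dist}\big(y_{\varepsilon_k}(t),A_{(g\cdot(t/\varepsilon_k),\,x(t))}[\delta]\big)\le\delta\qquad(t\ge\varepsilon_kT).\tag{2}$$
They remove the inflation when the fibres vary continuously [LOS, Theorem 4.8]. Longo, Novo, Obaya and Sanz [LNOS] recently extended attractor tracking to Carathéodory equations, and Borkar [Bo] obtained the analogue of (1) for stochastic approximation.

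These results involve the whole attractor and all its invariant measures. The finer results I know need additional structure, such as an asymptotically stable attractor [A2] or a gradient fast equation [AR, ARS]. In the converse direction, Ashwin, Perryman and Wieczorek [APW] showed that pseudo-orbits can track continuous stable paths of equilibria.

This paper proves three new results.

* **Theorem A** replaces the attractor by one internally chain transitive set at all but countably many slow times, and restricts the measures in (1) to that set. It also gives a uniform estimate like (2) for the chain recurrent points. It needs no stability, gradient structure or recurrence of the forcing.
* **Theorem B** shows that, for almost periodic forcing, the conditions of Theorem A are also sufficient. So no further restriction on the limit survives vanishing perturbations of the equations.
* **Theorem C** gives tracking of uninflated fibres for almost periodic forcing, without continuity of the fibres.

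As far as I know, Theorems A and B are new even for autonomous systems.

We use Conley's chains [C]. Extracting chains from approximate orbits is standard for limit sets as time tends to infinity [MST, BH]. The invariance argument for measures comes from [AV], and the countability argument is W. H. Young's for one-sided cluster sets.

## 2. Statements

Let $P$ be a compact metric space with a continuous flow $p\cdot\tau$, and let $Z=P\times\mathbb R^m$. Products carry the maximum metric. Let $f:\mathbb R^n\times Z\to\mathbb R^n$ and $g:\mathbb R^n\times Z\to\mathbb R^m$ be continuous, with $g$ Lipschitz in $y$ on bounded sets. The *layer flow* is
$$\varphi^x_\tau(p,y(0))=(p\cdot\tau,y(\tau)),\qquad y'=g(x,p\cdot\tau,y).$$
We call $P$ *almost periodic* if its flow is minimal and equicontinuous. This covers autonomous, periodic and quasi-periodic equations.

Fix $x_0$, $z_0=(p_0,y_0)$ and $J=[0,t_*)$ with $t_*<\infty$. An *approximate sequence* is a uniformly bounded sequence of $C^1$ solutions on $J$ of
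$$\dot x_k=f(x_k,z_k)+u_k(t),\qquad \varepsilon_k\dot y_k=g(x_k,z_k)+v_k(t),\qquad z_k(t)=\big(p_0\cdot(t/\varepsilon_k),y_k(t)\big),$$
with $x_k(0)=x_0$ and $y_k(0)=y_0$, where $0<\varepsilon_k\to0$ and $u_k,v_k\to0$ uniformly.

The setting of [LOS] is the case where $P$ is the hull and $u_k=v_k=0$. Their hypotheses give uniform boundedness for every $t_*$ [LOS, Theorem 4.2 and Remarks 4.3(1)].

The sequence *converges to* $(x,\Gamma,\mu)$ if the following three conditions hold.

* $x_k\to x$ uniformly.
* The graphs of $z_k$ converge to $\Gamma\subset J\times Z$ in the sense of Kuratowski. That is, every point of $\Gamma$ is the limit of a sequence $(s_k,z_k(s_k))$, and $\Gamma$ contains all cluster points in $J\times Z$ of all such sequences.
* $\mu=(\mu_t)$ is a measurable family of probability measures on $Z$, and $\int_J\psi(t,z_k(t))\,dt\to\int_J\int\psi(t,\cdot)\,d\mu_t\,dt$ for all bounded continuous $\psi$.

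Write $\Gamma_t=\{z:(t,z)\in\Gamma\}$. Convergence implies two-sided tracking in the Hausdorff metric:
$$\lim_{\rho\to0}\limsup_{k\to\infty}d_H\big(z_k([t-\rho,t+\rho]),\Gamma_t\big)=0\qquad(0<t<t_*).$$
Let $\Gamma_t^+$ be the set of limits of points $c_j\in\Gamma_{s_j}$ with $s_j>t$ and $s_j\to t$. For $t>0$ define $\Gamma_t^-$ likewise with $s_j<t$, and put $\Gamma_0^-=\{z_0\}$.

**Chains.** Let $K$ be compact and forward invariant for a flow $\varphi$. An *$(\eta,T)$-chain in $K$* from $a$ to $b$ consists of points $a=c_0,\dots,c_N=b$ of $K$, with $N\ge1$, and times $T_j\ge T$ such that $d(\varphi_{T_j}c_j,c_{j+1})<\eta$. Its *segments* are the orbit arcs $\varphi_{[0,T_j]}c_j$.

Write $a\rightsquigarrow b$ if such chains exist for all $\eta,T>0$. Write $a\succeq b$ if $a\rightsquigarrow b$ or $b=\varphi_\sigma a$ for some $\sigma\ge0$. An invariant $K$ is *internally chain transitive* if $a\rightsquigarrow b$ for all $a,b\in K$. For points of $\Gamma_t$, these relations always refer to $K=\Gamma_t$ and $\varphi=\varphi^{x(t)}$.

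**Definition.** A *limit motion* is a triple $(x,\Gamma,\mu)$ satisfying the following conditions.

* **(S1)** The map $x:J\to\mathbb R^n$ is bounded and continuous. The set $\Gamma$ is bounded and closed in $J\times Z$, and $z_0\in\Gamma_0$. Each $\Gamma_t$ is nonempty and forward invariant under $\varphi^{x(t)}$, and is invariant if $t>0$.
* **(S2)** For each $t$, any two points of $\Gamma_t$ are comparable under $\succeq$. Moreover, $a\succeq c\succeq b$ whenever $a\in\Gamma_t^-$, $c\in\Gamma_t$ and $b\in\Gamma_t^+$.
* **(S3)** The family $\mu$ is measurable. For almost every $t$, $\mu_t$ is a $\varphi^{x(t)}$-invariant probability measure on $\Gamma_t$. For every $t$,
$$x(t)=x_0+\int_0^t\!\int f(x(s),\cdot)\,d\mu_s\,ds.$$

**Theorem A.** *Let $P$ be arbitrary.*

(a) *Every approximate sequence has a convergent subsequence, and every limit is a limit motion.*

(b) *For every limit motion there is a countable set $E$ such that, for $t\notin E$, the set $\Gamma_t$ is internally chain transitive and $\Gamma_t^-=\Gamma_t=\Gamma_t^+$.*

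(c) *Let an approximate sequence converge to $(x,\Gamma,\mu)$, and put $R=\{(t,c)\in\Gamma:c\rightsquigarrow c\}$. Given $\delta>0$ and $\theta<t_*$, there are $N$ and $T$ such that, for all large $k$,*
$$\operatorname{dist}\big((t,z_k(t)),R\big)<\delta$$
*for all $t\in[0,\theta]$ outside at most $N$ intervals of length $\varepsilon_kT$.*

**Theorem B.** *Let $P$ be almost periodic. For every limit motion and every positive sequence $\varepsilon_k\to0$, some approximate sequence with these parameters converges to that limit motion. Hence (S1)–(S3) characterize the limits of approximate sequences.*

**Theorem C.** *Let $P$ be almost periodic, and let an approximate sequence converge to $(x,\Gamma,\mu)$. Put $\Gamma_t(q)=\{y:(q,y)\in\Gamma_t\}$. There are $p_k\to p_0$ such that*
$$\int_J\operatorname{dist}\big(y_k(t),\Gamma_t(p_k\cdot(t/\varepsilon_k))\big)\,dt\longrightarrow0.$$

Theorems A and C apply in particular to exact solutions. Under the hypotheses of [LOS], invariance gives $\Gamma_t(q)\subset A_{(q,x(t))}$ for $t>0$, so Theorem C also holds for the uninflated attractor fibres. Uniform tracking of these fibres along the orbit of $p_0$ itself can fail [LOS, Example 4.7]. Theorem B does not say which limit motion the unperturbed solutions select when there are several.

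**Convention.** In each proof, all relevant points lie in $Q=P\times B$ for a closed ball $B$. We multiply $g$ by a smooth cutoff in $y$ that equals $1$ near $B$. This changes none of the notions above, and it makes $\varphi^x_\tau(z)$ globally defined and jointly continuous in $(\tau,x,z)$.

## 3. Consequences of the order condition

We have
$$a\succeq b\rightsquigarrow c\quad\text{or}\quad a\rightsquigarrow b\succeq c\qquad\Longrightarrow\qquad a\rightsquigarrow c.\tag{3}$$
Indeed, chains can be concatenated. If $b=\varphi_\sigma a$, prolong the first segment backwards. If $c=\varphi_\sigma b$, prolong the last segment and use continuity of $\varphi_\sigma$. In particular, $\succeq$ is transitive.

**Lemma 1.** *Assume (S1) and (S2), and let $a\in\Gamma_t^-$ and $b\in\Gamma_t^+$.*

(i) *Every $c\in\Gamma_t$ satisfies $c\rightsquigarrow b$. If $t>0$, then also $a\rightsquigarrow c$.*

(ii) *For every finite $F\subset\Gamma_t$ and all $\eta,T>0$, there is an $(\eta,T)$-chain in $\Gamma_t$ from $a$ to $b$ whose segments cover $F$.*

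*Proof.* (i) By (S2), $\varphi_1b\succeq b$. So either $b$ is periodic or stationary, or $\varphi_1b\rightsquigarrow b$. In both cases $b\rightsquigarrow b$, and (3) gives $c\rightsquigarrow b$.

If $t>0$, then $\varphi_{-1}a\in\Gamma_t$, so $a\succeq\varphi_{-1}a$. In the same way $a\rightsquigarrow a$, and hence $a\rightsquigarrow c$.

(ii) Enumerate $F=\{c_1,\dots,c_N\}$ so that $a=c_0\succeq c_1\succeq\dots\succeq c_N$. Start with a chain from $c_N$ to $b$. Given a chain starting at $c_{j+1}$, obtain one starting at $c_j$, either by prefixing a chain or by prolonging the first segment backwards. ∎

*Proof of Theorem A(b).* Since $\Gamma$ is closed, $\Gamma_t^\pm\subset\Gamma_t$. For $U$ in a countable base of $Z$, put $S_U=\{t:\Gamma_t\cap U\ne\emptyset\}$.

If $c\in\Gamma_t\setminus\Gamma_t^+$, there are $U\ni c$ and $\rho>0$ with $t\in S_U$ and $S_U\cap(t,t+\rho)=\emptyset$. A subset of $\mathbb R$ has only countably many points that are isolated from the right. So $\Gamma_t^+=\Gamma_t$ outside a countable set, and the same argument applies on the left.

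At any $t>0$ where both equalities hold, Lemma 1(i) gives internal chain transitivity. ∎

## 4. Proof of Theorem A(a) and (c)

The functions $x_k$ are equi-Lipschitz. The closures of the graphs of $z_k$ lie in the compact space $[0,t_*]\times Q$. So do the measures $dt\,\delta_{z_k(t)}$, whose first marginal is Lebesgue measure. We pass to a subsequence along which these objects converge uniformly, in the Hausdorff metric and weakly, respectively. Restricting to $J$ and disintegrating the limit measure gives a limit $(x,\Gamma,\mu)$.

Now consider any convergent approximate sequence, and fix $T$. We have $x_k(s+\varepsilon_k\sigma)-x(s)\to0$, uniformly in $s$ and in $\sigma\in[0,T]$. Gronwall's inequality therefore gives
$$\sup\big\{d\big(z_k(s+\varepsilon_k\sigma),\varphi^{x(s)}_\sigma z_k(s)\big):\ 0\le\sigma\le T,\ \ s,\,s+\varepsilon_k\sigma\in J\big\}\longrightarrow0.\tag{4}$$

**Lemma 2.** *Suppose that, along a subsequence, $s_k\le s_k'$ both tend to $t\in J$, with $z_k(s_k)\to c$ and $z_k(s'_k)\to c'$. Then $c,c'\in\Gamma_t$ and $c\succeq c'$. If $(s_k'-s_k)/\varepsilon_k\to\infty$, then $c\rightsquigarrow c'$.*

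*Proof.* Both points lie in $\Gamma_t$ by convergence of the graphs. We may assume $(s_k'-s_k)/\varepsilon_k\to\sigma\in[0,\infty]$. If $\sigma<\infty$, then (4) gives $c'=\varphi^{x(t)}_\sigma c$.

Suppose $\sigma=\infty$, and fix $\eta$ and $T$. For large $k$, choose $s_k=r_0<\dots<r_N=s'_k$ with $T_j=(r_{j+1}-r_j)/\varepsilon_k\in[T,2T]$. Convergence of the graphs gives $\max_j\operatorname{dist}(z_k(r_j),\Gamma_t)\to0$.

Put $c_0=c$ and $c_N=c'$. For $0<j<N$, let $c_j$ be a point of $\Gamma_t$ nearest to $z_k(r_j)$. By (4) and uniform continuity of $\varphi$ on compact sets,
$$\max_j d\big(\varphi^{x(t)}_{T_j}c_j,c_{j+1}\big)\to0.$$
For large $k$, these points form an $(\eta,T)$-chain in $\Gamma_t$. ∎

**Verification of (S1).** Only the invariance needs proof. Let $(s_k,z_k(s_k))\to(t,c)$ and $\sigma\ge0$. By (4), $z_k(s_k+\varepsilon_k\sigma)\to\varphi^{x(t)}_\sigma c$, so this point lies in $\Gamma_t$.

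Suppose also that $s_k/\varepsilon_k\to\infty$, which is automatic if $t>0$. Any cluster point $c'$ of $z_k(s_k-\varepsilon_k\sigma)$ lies in $\Gamma_t$ and satisfies $\varphi^{x(t)}_\sigma c'=c$. So the entire orbit of $c$ lies in $\Gamma_t$. Since bounded entire orbits lie in the global attractor when there is one, this step also recovers (2).

**Verification of (S2).** Write two points of $\Gamma_t$ as limits of $z_k(s_k)$ and $z_k(s'_k)$, with $s_k,s_k'\to t$. Along a subsequence, $s_k$ and $s_k'$ have a fixed order, so Lemma 2 makes the points comparable.

Now let $c=\lim z_k(s_k')$ with $s'_k\to t$, and let $a\in\Gamma_t^-$. If $t=0$, Lemma 2 with $s_k=0$ gives $a\succeq c$.

If $t>0$, take $(r_j,a_j)\in\Gamma$ tending to $(t,a)$, with $r_j<t$. We can choose $k_j>k_{j-1}$ and a point of the graph of $z_{k_j}$ that is within $1/j$ of $(r_j,a_j)$ and has time coordinate less than $s'_{k_j}$. Lemma 2 gives $a\succeq c$. The argument for $\Gamma_t^+$ is symmetric.

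**Verification of (S3).** The integral equation for $x_k$ passes to the limit. Every point of $(J\times Z)\setminus\Gamma$ has a neighbourhood that the graphs eventually miss. Hence $\mu_t(\Gamma_t)=1$ for almost every $t$.

Let $\psi$ be continuous with compact support in $(0,t_*)\times Z$, and let $\sigma>0$. By (4) and a change of variable,
$$\int\psi\big(t,\varphi^{x(t)}_\sigma z_k(t)\big)\,dt=\int\psi\big(t,z_k(t+\varepsilon_k\sigma)\big)\,dt+o(1)=\int\psi(t,z_k(t))\,dt+o(1).$$
So for almost every $t$, the measure $\mu_t$ is invariant under $\varphi^{x(t)}_\sigma$ for all rational $\sigma>0$. By continuity it is invariant for all $\sigma$. This proves (a).

**Proof of (c).** Let $D$ be the compact set of points of $[0,\theta]\times Q$ at distance at least $\delta$ from $R$. We claim that each $(t,c)\in D$ has a neighbourhood $V$ and a constant $T_V$ such that
$$\operatorname{diam}\{s:(s,z_k(s))\in V\}\le\varepsilon_kT_V\quad\text{for all large }k.$$
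Otherwise, along a subsequence, there are $s_k<s'_k$ tending to $t$ such that $z_k(s_k)$ and $z_k(s_k')$ tend to $c$ and $(s_k'-s_k)/\varepsilon_k\to\infty$. Lemma 2 then gives $(t,c)\in R$, a contradiction. Covering $D$ by finitely many such neighbourhoods proves (c). ∎

**Remark.** The proof uses $g$ only through the continuity of $\varphi$ and estimate (4). Gronwall's inequality also gives (4) for Carathéodory fields that satisfy, on bounded sets,
$$|g(x,y,\tau)-g(\bar x,\bar y,\tau)|\le l(\tau)\big(\omega(|x-\bar x|)+|y-\bar y|\big),\qquad\sup_s\int_s^{s+1}l<\infty,$$
where $\omega$ is a modulus of continuity. Theorem A therefore holds for such fields whenever their layer equations generate a jointly continuous flow over a compact hull. Hulls of this kind are constructed in [LNOS].

## 5. Proof of Theorem B

We assemble an approximate solution from chains. The difficulty is that chains jump in $P$, whereas the true phase $p_0\cdot\tau$ cannot be perturbed. Over a time of order $1/\varepsilon$, the phase errors would accumulate. We correct them by short detours through minimal sets.

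Replace the metric of $P$ by the equivalent metric $\sup_\tau d(p\cdot\tau,q\cdot\tau)$, for which the flow is isometric. For measures on $Q$, use the norm
$$\|m\|=\sup\Big\{\int\psi\,dm:\ |\psi|\le1,\ \operatorname{Lip}\psi\le1\Big\},$$
which metrizes weak convergence of probability measures.

Fix a limit motion and a small $\delta>0$. Put $\theta=t_*-\delta$ and $K=\Gamma\cap([0,\theta]\times Z)$. The set $K$ is compact and forward invariant for the flow $\Phi_\tau(t,z)=(t,\varphi_\tau^{x(t)}z)$. Let $\pi:K\to P$ be the projection.

### Step 1. Phase correction

**Lemma 3.** *There are $\eta\in(0,\delta)$, $T\ge2$ and $W\ge1$ with the following property. Every forward $\Phi$-orbit in $K$ passes, at some time in $[1,T-1]$, through a point $c$ such that, whenever $d(q,\pi c)<2\eta$, there are $c'\in K$ and $\ell\in[1,W]$ with*
$$\pi c'=q,\qquad d(c',c)<\delta,\qquad d(\Phi_\ell c',c)<\delta,\qquad d(q\cdot\ell,\pi c)<\eta.$$

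*Proof.* Let $M\subset K$ be a minimal set. Since $P$ is minimal, $\pi M=P$. Cover $M$ by finitely many closed subsets of diameter less than $\delta/2$. Their projections are closed and cover $P$. So one of the subsets, call it $M^0$, has a projection with nonempty interior.

Choose $c_M\in M^0$ and $r_M\in(0,\delta/6)$ such that the ball $B(\pi c_M,3r_M)$ lies in $\pi M^0$.

Every $\omega$-limit set contains a minimal set. So every forward orbit in $K$ enters some open ball $B(c_M,r_M)$ at a time at least $1$. By compactness of $K$, finitely many minimal sets and a bounded range of times $[1,T-1]$ suffice.

Let $\eta$ be the least of the corresponding radii $r_M$. By minimality there is $W$ such that, for each of these finitely many sets $M$ and each $c'\in M$, the arc $\Phi_{[1,W]}c'$ comes closer than $\eta$ to every point of $M$.

Let $c\in B(c_M,r_M)$ and $d(q,\pi c)<2\eta$. Both $q$ and $\pi c$ lie in $\pi M^0$. Choose $c',c''\in M^0$ with $\pi c'=q$ and $\pi c''=\pi c$. Both points are within $2\delta/3$ of $c$. Finally, choose $\ell\in[1,W]$ with $d(\Phi_\ell c',c'')<\eta$. The required inequalities follow. ∎

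### Step 2. A partition of slow time

The sets $\Gamma_t^\pm$, other than $\Gamma_0^-$, are nonempty, compact and forward invariant under $\varphi^{x(t)}$. Let $\mathcal M_t^\pm$ be the compact convex set of invariant probability measures on $\Gamma_t^\pm$.

For each $t\in[0,\theta]$, choose $\rho(t)\in(0,\eta/4)$ such that, for $s\in J$ with $0<\pm(s-t)<\rho(t)$:

1. every point of $\Gamma_s$ is at distance less than $\eta/4$ from $\Gamma_t^\pm$;
2. every $\varphi^{x(s)}$-invariant probability measure on $\Gamma_s$ is within $\delta$ of $\mathcal M_t^\pm$.

Both properties follow from compactness. For the second, any weak limit of such measures as $s\to t^\pm$ is $\varphi^{x(t)}$-invariant and supported on $\Gamma_t^\pm$.

There are times $0=t_0<\dots<t_N=\theta$ with $t_i-t_{i-1}<\rho(t_{i-1})+\rho(t_i)$. Indeed, the supremum of the points of $[0,\theta]$ reachable from $0$ by such sequences is itself reachable, and it cannot be less than $\theta$.

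Choose $s_i\in(t_{i-1},t_i)$ with $s_i-t_{i-1}<\rho(t_{i-1})$ and $t_i-s_i<\rho(t_i)$. The intervals
$$I_i^-=[s_i,t_i]\quad(1\le i\le N),\qquad I_i^+=[t_i,s_{i+1}]\quad(0\le i<N)$$
tile $[0,\theta]$. Applying property 1 to a point of $\Gamma_{s_i}$ gives $b_{i-1}\in\Gamma^+_{t_{i-1}}$ and $a_i\in\Gamma^-_{t_i}$ with
$$d\big((t_{i-1},b_{i-1}),(t_i,a_i)\big)<\eta/2.\tag{5}$$
Put $a_0=z_0$ and choose any $b_N\in\Gamma_\theta^+$.

### Step 3. Sweeps and loops

By Lemma 1(ii), there is an $(\eta/2,T)$-chain $S_i$ in $\Gamma_{t_i}$ from $a_i$ to $b_i$ whose segments are $\delta$-dense in $\Gamma_{t_i}$. We call it a *sweep*.

Let $I=I_i^\pm$ and $\bar\mu_I=|I|^{-1}\int_I\mu_s\,ds$. Put $e=a_i$ for the minus sign and $e=b_i$ for the plus sign. We construct a *loop* $L_i^\pm$, that is, an $(\eta/2,T)$-chain in $\Gamma_{t_i}$ from $e$ to $e$, such that:

* its normalized occupation measure is within $3\delta$ of $\bar\mu_I$;
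* its total duration is at least $W/\delta$ times its number of segments.

By (S3), property 2 and convexity, $\bar\mu_I$ is within $\delta$ of $\mathcal M_{t_i}^\pm$. By the Krein–Milman theorem, it is within $2\delta$ of a finite convex combination $\sum\lambda_jm_j$ of ergodic measures on $\Gamma_{t_i}^\pm$, with all $\lambda_j>0$. By Birkhoff's theorem, each $m_j$ has a generic point $c_j\in\Gamma_{t_i}^\pm$.

By Lemma 1(i), any ordered pair of points of $\Gamma_{t_i}^\pm$ is joined by an $(\eta/2,T)$-chain in $\Gamma_{t_i}$. A chain remains a chain when its endpoints move slightly. By compactness, these connecting chains can therefore be chosen with uniformly bounded duration and number of segments.

For large $L$, take the orbit arcs of duration $\lambda_jL$ starting at the points $c_j$. They stay in $\Gamma_{t_i}^\pm$, so we can join them in turn by connecting chains, starting and ending at $e$. As $L\to\infty$, the number of segments stays bounded and the occupation measure tends to $\sum\lambda_jm_j$. A large $L$ gives the required loop.

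Nothing chosen so far depends on $\varepsilon$.

### Step 4. A chain synchronized with the forcing

Regard the sweeps and loops as $\Phi$-chains in $K$. Starting at fast time $\tau=0$, follow them in the order
$$S_0,\ L_0^+,\ L_1^-,\ S_1,\ L_1^+,\ \dots,\ L_N^-,\ S_N,$$
and then follow the forward orbit of $(\theta,b_N)$. Each loop $L_i^\pm$ is repeated, in whole turns, until the elapsed time is at least $(\max I_i^\pm)/\varepsilon$. By (5), all jumps between segments are smaller than $\eta$.

While following this itinerary, insert one detour in each segment of a sweep or loop, and count its duration as elapsed time. To define the detour, call the distance between the current $P$-coordinate and $p_0\cdot\tau$ the *phase error*. It is initially zero, and it is constant along orbit arcs because the flow on $P$ is isometric.

Suppose the phase error is less than $2\eta$ at the start of a segment. Follow the segment to the point $c$ of Lemma 3, reached at time $\tau$, and apply the lemma with $q=p_0\cdot\tau$. Jump to $c'$, follow its orbit for time $\ell$, jump back to $c$, and finish the segment.

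The phase error is zero during the detour. After the detour it equals $d(q\cdot\ell,\pi c)<\eta$. After the jump at the end of the segment it is again less than $2\eta$. So the construction continues by induction.

We obtain a curve $\gamma(\tau)=(t(\tau),q(\tau),w(\tau))$ in $K$. It starts at $(0,z_0)$ and consists of orbit arcs of duration at least $1$, separated by jumps smaller than $\delta$.

Let $C$ bound the duration of every sweep and of every single turn of a loop, detours included. This bound is independent of $\varepsilon$. For small $\varepsilon$, the repetitions of the loop belonging to $I$ begin within $2C$ of $(\min I)/\varepsilon$ and end within $C$ of $(\max I)/\varepsilon$. Detours occupy a fraction at most $\delta$ of that time, so they change the normalized occupation measure by at most $2\delta$.

Hence there is $\varepsilon(\delta)>0$ such that the following hold for $\varepsilon<\varepsilon(\delta)$.

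* **(α)** For $\varepsilon\tau\in J$, we have $|t(\tau)-\varepsilon\tau|<2\delta$ and $d(q(\tau),p_0\cdot\tau)<2\delta$.
* **(β)** Every point of $K$ is within $2\delta$ of $\gamma([0,t_*/\varepsilon))$. This follows from property 1 and the density of the sweeps.
* **(γ)** For each interval $I$ of the tiling, the normalized occupation measure of $(q,w)$ on $I/\varepsilon$ is within $6\delta$ of $\bar\mu_I$.

### Step 5. Smoothing and passage to the limit

In this step, $o(1)$ denotes a quantity that tends to zero with $\delta$, uniformly in $\varepsilon<\varepsilon(\delta)$ and in time. By (S3), $x$ is Lipschitz, so $\Phi$ is uniformly continuous on $[0,1]\times J\times Q$.

Fix a smooth function $\chi:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. At a jump time $\tau_j$, let $\tilde w$ be the $\mathbb R^m$-component of the preceding orbit arc, continued for one more unit of time. Define
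$$Y(\tau)=\big(1-\chi(\tau-\tau_j)\big)\tilde w(\tau)+\chi(\tau-\tau_j)\,w(\tau)\qquad(\tau_j\le\tau<\tau_j+1),$$
and put $Y=w$ elsewhere. Then $Y$ is $C^1$, takes values in $B$, and satisfies $Y(0)=y_0$.

The two arcs being blended are $o(1)$-close. By (α) and uniform continuity of $x$ and $g$,
$$Y=w+o(1),\qquad Y'(\tau)=g\big(x(\varepsilon\tau),p_0\cdot\tau,Y(\tau)\big)+o(1).\tag{6}$$

Given $\varepsilon_k\to0$, choose $\delta_k\to0$ so slowly that $\varepsilon_k<\varepsilon(\delta_k)$ for all large $k$. The finitely many remaining terms are irrelevant. With $Y_k$ the resulting function, set
$$y_k(t)=Y_k(t/\varepsilon_k),\qquad z_k(t)=\big(p_0\cdot(t/\varepsilon_k),y_k(t)\big),\qquad x_k(t)=x_0+\int_0^tf(x(s),z_k(s))\,ds.$$

By (α) and (6), the distance from $(t,z_k(t))$ to the point $\gamma_k(t/\varepsilon_k)\in\Gamma$ tends to zero uniformly. Together with (β), this shows that the graphs of $z_k$ converge to $\Gamma$.

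The intervals of the tiling have length less than $\delta_k$ and cover $[0,t_*-\delta_k]$. So (γ) gives convergence of the measures against bounded Lipschitz test functions, and hence weak convergence to $dt\,\mu_t$.

It follows from (S3) that $x_k\to x$ pointwise. The convergence is uniform because the $x_k$ are equi-Lipschitz. Finally,
$$u_k=f(x,z_k)-f(x_k,z_k)\qquad\text{and}\qquad v_k=\varepsilon_k\dot y_k-g(x_k,z_k)$$
tend to zero uniformly, the latter by (6). ∎

## 6. Proof of Theorem C

Use the isometric metric on $P$. Let $\nu$ be the unique invariant probability measure on $P$, which is ergodic and has full support. Every $\Gamma_t(q)$ is nonempty, because the projection of $\Gamma_t$ to the minimal set $P$ is compact and forward invariant.

The function $D(t,q,y)=\operatorname{dist}(y,\Gamma_t(q))$ is lower semicontinuous, since $\Gamma$ is closed and bounded. It is bounded by $\operatorname{diam}B$ for $y\in B$. Put
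$$e_\delta(t,q)=\sup\big\{D(t,q,y):\ (s,q',y)\in\Gamma,\ |s-t|<\delta,\ d(q',q)<2\delta\big\}.$$
This function is lower semicontinuous, hence Borel. It tends to zero pointwise as $\delta\to0$, again because $\Gamma$ is closed. By dominated convergence,
$$\int_J\int_Pe_\delta\,d\nu\,dt\longrightarrow0\qquad(\delta\to0).\tag{7}$$

Fix $\delta$, and let $U$ be the open $\delta$-ball about $p_0$. For large $k$ and all $t\le t_*-\delta$, the point $(t,z_k(t))$ is at distance less than $\delta$ from $\Gamma$. Since the flow on $P$ is isometric, for these $t$ and every $p\in U$,
$$D\big(t,p\cdot(t/\varepsilon_k),y_k(t)\big)\le\delta+e_\delta\big(t,p\cdot(t/\varepsilon_k)\big).\tag{8}$$

Put $h_k(t,q)=\mathbf 1_U(q\cdot(-t/\varepsilon_k))/\nu(U)$. By invariance of $\nu$,
$$\frac1{\nu(U)}\int_U\int_Je_\delta\big(t,p\cdot(t/\varepsilon_k)\big)\,dt\,d\nu(p)=\int_J\int_Pe_\delta\,h_k\,d\nu\,dt.$$
For each interval $[a,b]\subset J$, Birkhoff's theorem gives $\int_a^bh_k(t,q)\,dt\to b-a$ for $\nu$-almost every $q$. The $h_k$ are uniformly bounded, and indicators of rectangles span a dense subspace of $L^1(J\times P)$. Hence $h_k\to1$ weak-$*$ in $L^\infty$.

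Integrating (8) and averaging over $p\in U$ now gives
$$\limsup_{k\to\infty}\ \inf_{p\in U}\int_JD\big(t,p\cdot(t/\varepsilon_k),y_k(t)\big)\,dt\le\delta\,(t_*+\operatorname{diam}B)+\int_J\int_Pe_\delta\,d\nu\,dt.$$
By (7), the right side tends to zero with $\delta$. A diagonal choice gives the points $p_k$. ∎

## 7. A corollary and two examples

**Corollary (Tikhonov's theorem without stability).** *Let $P$ be almost periodic, with invariant measure $\nu$. Suppose that every internally chain transitive set of every layer flow is the graph of a continuous map $P\to\mathbb R^m$. Then every approximate sequence has a subsequence with $x_k\to x$ uniformly and with the following properties. For all but countably many $t$, there is a continuous map $\xi_t$ with $\varphi^{x(t)}$-invariant graph such that*
$$y_k(t)-\xi_t\big(p_0\cdot(t/\varepsilon_k)\big)\to0.$$
*For almost every $t$,*
$$\dot x(t)=\int_Pf\big(x(t),q,\xi_t(q)\big)\,d\nu(q).$$

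*Proof.* By Theorem A, for $t\notin E$ the set $\Gamma_t$ is the graph of a continuous map $\xi_t$, and $\operatorname{dist}(z_k(t),\Gamma_t)\to0$. The only invariant probability measure on this graph is the lift of $\nu$, so (S3) gives the equation for $x$. ∎

The corresponding result [LOS, Theorem 4.8(iv)] requires the whole global attractor to be one graph. Here there may be many graphs, they may be unstable, and they may bifurcate.

**Example 1 (the improvement is strict).** Take $\dot x=y$ and $\varepsilon\dot y=y-y^3$, with $x_0=y_0=0$. Conclusions (1) and (2) allow every $1$-Lipschitz slow path and locate $y$ only in $[-1,1]$.

For a limit motion, Lemma 1(i) forces each $\Gamma_t^\pm$ to be a single equilibrium. The nearby fibres on the corresponding side are invariant and close to that equilibrium, so they equal it. By (S2), the only possible transition is from $0$ to $\pm1$. The limit motions are therefore the rest state and, for $t_1\in J$, the motions
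$$x(t)=\pm(t-t_1)_+,\qquad \Gamma_t=\begin{cases}\{0\},&t<t_1,\\ \pm[0,1],&t=t_1,\\ \{\pm1\},&t>t_1.\end{cases}$$
By Theorem B, each of them is the limit of an approximate sequence.

**Example 2 ("countable" is optimal, even for exact solutions of smooth systems).** Let $E\subset(0,t_*)$ be any countable set. Let $h:\mathbb R\to[0,1]$ be nondecreasing and right-continuous, with discontinuity set $E$. Choose a smooth function $g\ge0$ on $\mathbb R^2$, with Lipschitz constant $L$, whose zero set is the closure of the graph of $h$. Consider
$$\dot x=1,\qquad\varepsilon\dot y=g(x,y),\qquad x(0)=0,\qquad y(0)=h(0).$$

The solution $y$ is nondecreasing, and $y\le h$. Indeed, otherwise there would be an interval $(a,b]$ on which $y>h$, with $y(a)\le h(a)$. On this interval,
$$\varepsilon\dot y\le L\big(y-h(t)\big)\le L\big(y-h(a)\big).$$
Gronwall's inequality would then give $y\le h(a)$ there, a contradiction. So the solutions are bounded and Theorem A applies.

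For $t>0$, the smallest and largest points of the compact invariant set $\Gamma_t$ are zeros of $g(t,\cdot)$. These zeros are $h(t-)$ and $h(t)$. Hence $\Gamma_t=\{h(t)\}$ for $t\notin E$. By the intermediate value theorem, $\Gamma_t=[h(t-),h(t)]$ for $t\in E$. This interval consists of two equilibria and a heteroclinic orbit, so it is not chain transitive. Chain transitivity thus fails exactly on $E$, which may be dense.
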